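\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}

\title{A short proof of the Erd\H os--Ko--Rado theorem\\ for $\{0,\pm1\}$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $\{0,\pm1\}$-vectors of length $n\ge 2k$ with $k$ entries $+1$ and a single entry $-1$. Frankl and Kupavskii found the largest size of a family of such vectors in which the scalar product $-2$ does not occur; the answer changes form at $n=k^2$. We give a short, self-contained proof of their result for all $n$ and $k$. It needs only shifting at one coordinate and Katona's circle argument. The two forms of the answer come from the two signs of one coefficient in a linear inequality.
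\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $\binom Xr$ be the collection of $r$-subsets of a set $X$. Two families of sets are \emph{cross-intersecting} if each member of the first meets each member of the second. A family is \emph{intersecting} if any two of its members meet. We begin with the classical bound for such families.

\begin{thm}[Erd\H os, Ko and Rado \cite{EKR}]\label{thmekr}
If $n\ge 2r\ge2$, then an intersecting subfamily of $\binom{[n]}r$ has at most $\binom{n-1}{r-1}$ members.
\end{thm}

Two sets are disjoint exactly when their characteristic vectors have the least possible scalar product. Following a suggestion of Raigorodskii, Frankl and Kupavskii \cite{FK} studied the same restriction for vectors with a negative entry. Like them, we take $k\ge2$ and $n\ge 2k$ throughout.

\begin{defn}
Let $\V(n,k,1)$ consist of the vectors in $\{0,\pm1\}^n$ with $k$ entries $+1$ and one entry $-1$. Two of them are \emph{opposite} if their scalar product is $-2$. A subfamily of $\V(n,k,1)$ with no opposite pair is \emph{intersecting}, and $m(n,k,1)$ is the largest size of such a subfamily.
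\end{defn}

The main result of \cite{FK} consists of the following two statements.

\begin{thm}[Frankl and Kupavskii]\label{thmsmall}
If $2k\le n\le k^2$, then
\[m(n,k,1)=k\binom{n-1}k.\]
\end{thm}

\begin{thm}[Frankl and Kupavskii]\label{thmbig}
If $n\ge k^2$, then
\[m(n+1,k,1)=m(n,k,1)+\binom nk.\]
\end{thm}

Since $k\binom{k^2-1}{k}=\frac{k+1}k\binom{k^2}{k+1}$ and $\sum_{j=k^2}^{n-1}\binom jk=\binom n{k+1}-\binom{k^2}{k+1}$, they combine to give
\begin{equation}\label{eqclosed}
m(n,k,1)=\binom n{k+1}+\frac1k\binom{k^2}{k+1}\qquad\text{for } n\ge k^2.
\end{equation}

In \cite{FK} the ranges $n<3k$, $3k\le n\le k^2$ and $n>k^2$ are treated separately, and nearly all of the difficulty lies in the middle one. There the proof uses the Kruskal--Katona theorem, an analysis of maximal cross-intersecting pairs of lexicographic families, Frankl's maximum degree theorem \cite{Fra} in the version of Kupavskii and Zakharov \cite{KZ}, and several cases of binomial estimates. The purpose of this note is to prove both theorems without any of these. We quote no outside result; even Theorem~\ref{thmekr} is reproved on the way.

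The same problem has appeared in the language of flags. Send a vector to the pair formed by its negative position and its set of non-positive positions. This identifies $m(n,k,1)$ with the largest number of pairwise non-opposite flags of type $\{1,n-k\}$ in $[n]$. In that setting Metsch \cite{Met} treated $n<3k$ and $k=2$, and Heering \cite{Hee} treated $k=3$; for $k=2,3$ the first values of $n$ were checked by computer. The formula that Heering conjectures for general $k$ and large $n$ is \eqref{eqclosed}. For vectors with several negative entries see \cite{FK2,FK3}. We are not aware of a proof of Theorems~\ref{thmsmall} and~\ref{thmbig} for all $k$ other than the original one.

Section~\ref{secsum} outlines the argument and says which parts of it are borrowed. Section~\ref{seccon} gives the lower bounds and Section~\ref{secaux} proves two standard lemmas. The upper bounds are in Sections~\ref{secbig} and~\ref{secsmall}.

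\section{Summary}\label{secsum}

We use induction on the length. Take a largest intersecting family in $\V(n+1,k,1)$, shifted at the last coordinate. Suppose that $a$ of its vectors end in $-1$ and $b$ of them end in $+1$. The task is to bound $a+b$, and we do so with two inequalities:
\[
a+b\le\binom nk+\frac{k^2-n}{k(k-1)}\,b
\qquad\text{and}\qquad
b\le (k-1)\binom{n-1}{k-1}.
\]
For $n\ge k^2$ the first one suffices. For $n\le k^2$ we substitute the second into the first, and the result is sharp.

The induction scheme and the averaging behind the first inequality are taken from the proof of Theorem~\ref{thmbig} in \cite{FK}. We change only the weight in that averaging, choosing it so that both constructions of Section~\ref{seccon} give equality.

The second inequality is what replaces the long part of \cite{FK}. The vectors ending in $+1$ split into $n$ intersecting families of $(k-1)$-sets, according to the position of the $-1$. Applying Theorem~\ref{thmekr} to each of them gives $b\le n\binom{n-2}{k-2}$, which is too large by a factor $n/(n-1)$. However, the \emph{union} of these families is intersecting as well (Lemma~\ref{lemunion}), and one application of Theorem~\ref{thmekr} to the union gives the exact bound. For $k=3$ and length at least $11$, this property of the union was proved by Heering \cite[Section~5]{Hee} as one step in a case analysis. What we add is a direct proof of it for all $k$ and $n\ge 2k$, and the observation that together with the first inequality it settles the whole range $n\le k^2$.

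\section{The constructions}\label{seccon}

We write $(A,x)$ for the vector with $+1$ on the $k$-set $A$ and $-1$ in the position $x\notin A$. Then
\begin{equation}\label{eqopp}
(A,x)\text{ and }(B,y)\text{ are opposite}\iff A\cap B=\emptyset,\quad x\in B,\quad y\in A.
\end{equation}

Both constructions come from \cite{FK}. The vectors $(A,x)$ with $1\in A$ form an intersecting family, so
\begin{equation}\label{eqlow1}
m(n,k,1)\ge (n-1)\binom{n-2}{k-1}=k\binom{n-1}k.
\end{equation}
Next, regard an intersecting subfamily of $\V(n,k,1)$ as a subfamily of $\V(n+1,k,1)$, and add all the vectors $(A,n+1)$. No vector of the enlarged family ends in $+1$, so by \eqref{eqopp} the added vectors are in no opposite pair. Hence
\begin{equation}\label{eqlow2}
m(n+1,k,1)\ge m(n,k,1)+\binom nk.
\end{equation}

\section{Two tools from extremal set theory}\label{secaux}

\subsection{Shifting at the last coordinate}

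Shifting goes back to \cite{EKR} and was adapted to vectors in \cite{FK}. We need only the following part of it.

\begin{lem}\label{lemshift}
Some intersecting family $\F\subset\V(n+1,k,1)$ of maximum size has the following property: if $v\in\F$ and $v_i<v_{n+1}$, then exchanging the coordinates $i$ and $n+1$ of $v$ gives a member of $\F$.
\end{lem}

\begin{proof}
Among the intersecting families of maximum size choose $\F$ minimizing $\sum_{v\in\F}v_{n+1}$. Fix $i\in[n]$, let $\tau$ exchange the coordinates $i$ and $n+1$, and put
\[\M=\{v\in\F: v_i<v_{n+1},\ \tau v\notin\F\},\qquad \F'=(\F\setminus\M)\cup\tau\M.\]
Then $|\F'|=|\F|$. As $\tau$ preserves scalar products, an opposite pair in $\F'$ would have the form $\tau v,w$ with $v\in\M$ and $w\in\F\setminus\M$. If $\tau w\in\F$, then $\langle\tau v,w\rangle=\langle v,\tau w\rangle>-2$. Otherwise $w_i\ge w_{n+1}$, because $w\notin\M$, and
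\[\langle\tau v,w\rangle=\langle v,w\rangle+(v_{n+1}-v_i)(w_i-w_{n+1})>-2.\]
So $\F'$ is intersecting. If $\M$ were non-empty, $\F'$ would have a smaller sum of last coordinates than $\F$. Thus $\M=\emptyset$.
\end{proof}

\subsection{Katona's circle with weights}

The next lemma is a special case of an inequality in \cite{FK}, and is closely related to a theorem of Hilton \cite{Hil}; see also \cite{Bor} and \cite[Section~7]{Fra2}. The proof is Katona's \cite{Kat}, with weights attached.

\begin{lem}\label{lemcircle}
Let $|X|=N\ge 2r\ge 2$, and let $\B\subset\A\subset\binom Xr$ be cross-intersecting. Then
\[r|\A|+(N-r)|\B|\le r\binom Nr.\]
\end{lem}

\begin{proof}
Arrange $X$ on a circle, and call $r$ consecutive elements an \emph{arc}. Suppose that $p$ of the $N$ arcs belong to $\A$ and $q$ of them belong to $\B$. We claim that
\begin{equation}\label{eqarc}
rp+(N-r)q\le rN.
\end{equation}
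This is clear if $q=0$. Otherwise, label the circle with residues modulo $N$ so that $I=\{1,\ldots,r\}\in\B$. Every arc in $\A$ meets $I$. The other arcs that meet $I$ form $r-1$ pairs
\[\{i-r+1,\ldots,i\},\quad\{i+1,\ldots,i+r\}\qquad(1\le i\le r-1),\]
and the two arcs of a pair are disjoint. If one of them is in $\B$, the other is in neither family. So each pair contributes at most $2$ to $p+q$, and so does $I$. Therefore $p+q\le 2r$, and $q\le r$ since $q\le p$. It follows that
\[rp+(N-r)q=r(p+q)+(N-2r)q\le 2r^2+(N-2r)r=rN.\]
In a uniformly random arrangement a given $r$-set is an arc with probability $N/\binom Nr$. Taking expectations in \eqref{eqarc} proves the lemma.
\end{proof}

The case $\A=\B$ of the lemma is Theorem~\ref{thmekr}.

\section{Proof of Theorem \ref{thmbig}}\label{secbig}

The following notation is used in this section and the next, for an arbitrary $n\ge 2k$. Let $\F\subset\V(n+1,k,1)$ be given by Lemma~\ref{lemshift}. Let $a$ and $b$ count its vectors with last coordinate $-1$ and $+1$, respectively. The remaining vectors form an intersecting subfamily of $\V(n,k,1)$, so
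\begin{equation}\label{eqstep}
m(n+1,k,1)\le m(n,k,1)+a+b.
\end{equation}
For $x\in[n]$ define
\begin{align*}
\A_x&=\Big\{S\in\tbinom{[n]\setminus\{x\}}{k-1}:\ (S\cup\{x\},\,n+1)\in\F\Big\},\\
\B_x&=\Big\{S\in\tbinom{[n]\setminus\{x\}}{k-1}:\ (S\cup\{n+1\},\,x)\in\F\Big\}.
\end{align*}
Then $\sum_x|\A_x|=ka$ and $\sum_x|\B_x|=b$. These families have three properties.
\begin{itemize}
\item[(i)] $\A_x$ and $\B_x$ are cross-intersecting.
\item[(ii)] $\B_x\subset\A_x$.
\item[(iii)] If $S\in\B_x$, then $(T,x)\in\F$ for every $k$-set $T$ with $S\subset T\subset[n]\setminus\{x\}$.
\end{itemize}
Property (i) follows from \eqref{eqopp}. For (ii) and (iii), apply Lemma~\ref{lemshift} to the vector $(S\cup\{n+1\},x)$, taking for $i$ the position $x$ and the single element of $T\setminus S$, respectively.

\begin{prop}\label{propmain}
For every $n\ge 2k$,
\[a+b\le\binom nk+\frac{k^2-n}{k(k-1)}\,b.\]
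\end{prop}

\begin{proof}
By (i) and (ii), Lemma~\ref{lemcircle} applies with $N=n-1$ and $r=k-1$. It gives
\[(k-1)|\A_x|+(n-k)|\B_x|\le(k-1)\binom{n-1}{k-1}.\]
Summing over $x\in[n]$ and using $n\binom{n-1}{k-1}=k\binom nk$, we get
\[k(k-1)a+(n-k)b\le k(k-1)\binom nk.\]
Add $(k^2-n)b$ to both sides and divide by $k(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbig}]
For $n\ge k^2$, Proposition~\ref{propmain} gives $a+b\le\binom nk$. The theorem now follows from \eqref{eqstep} and \eqref{eqlow2}.
\end{proof}

\section{Proof of Theorem \ref{thmsmall}}\label{secsmall}

It remains to bound $b$.

\begin{lem}\label{lemunion}
The family $\B_1\cup\dots\cup\B_n\subset\binom{[n]}{k-1}$ is intersecting. Consequently,
\[b\le(k-1)\binom{n-1}{k-1}.\]
\end{lem}

\begin{proof}
Suppose that $S\in\B_x$ and $S'\in\B_y$ are disjoint. By (i) and (ii), $x\ne y$. Since $x\notin S$ and $y\notin S'$, the sets $S\cup\{y\}$ and $S'\cup\{x\}$ are disjoint. Each has at most $k$ elements and $n\ge 2k$, so they extend to disjoint $k$-subsets of $[n]$,
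\[T\supset S\cup\{y\}\qquad\text{and}\qquad T'\supset S'\cup\{x\}.\]
In particular $x\notin T$ and $y\notin T'$. By (iii), both $(T,x)$ and $(T',y)$ lie in $\F$. But they are opposite by \eqref{eqopp}, a contradiction.

By Theorem~\ref{thmekr}, the union has at most $\binom{n-1}{k-2}$ members. A member $S$ can belong to $\B_x$ only for the $n-k+1$ elements $x\in[n]\setminus S$. Hence
\[b\le(n-k+1)\binom{n-1}{k-2}=(k-1)\binom{n-1}{k-1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsmall}]
In view of \eqref{eqlow1} we need only the upper bound, which we prove by induction on $n$.

Let $n=2k$. If $A$ and $B$ are complementary $k$-sets, then any two vectors $(A,x)$ and $(B,y)$ are opposite. There are $\binom{2k-1}k$ complementary pairs, and each accounts for at most $k$ vectors of an intersecting family. Thus $m(2k,k,1)\le k\binom{2k-1}k$.

Now suppose that the bound holds for some $n$ with $2k\le n<k^2$. Proposition~\ref{propmain} and Lemma~\ref{lemunion} give
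\[a+b\le\frac nk\binom{n-1}{k-1}+\frac{k^2-n}{k}\binom{n-1}{k-1}=k\binom{n-1}{k-1}.\]
Therefore, by \eqref{eqstep},
\[m(n+1,k,1)\le k\binom{n-1}k+k\binom{n-1}{k-1}=k\binom nk.\qedhere\]
\end{proof}

\end{document}
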